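\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{ques}[teo]{Question}
\newtheorem{teoi}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\newcommand{\Gm}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ff}{\mathbb{F}_2}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\spt}{\operatorname{supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\FSym}{\operatorname{FSym}}

\begin{document}

\begin{center}
\Large Switching entropy, the kernel of the Poisson boundary\\ and the inner Liouville property
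\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{.6cm}
\centerline{\textsc{Abstract}}
\begin{center}
\parbox{11cm}{\small
Gournay showed that bounded harmonic functions on a countable group are invariant under the elements whose centraliser is a recurrent set.
Here recurrence is replaced by a weaker condition, the vanishing of an entropy attached to the conjugates of the element along the random walk.
For measures of finite entropy, this condition is necessary and sufficient.
For arbitrary non-degenerate measures, it is the weakest sufficient condition which depends only on the action by conjugation.
In an Abelian normal subgroup, it means that the conjugates contain no dissociated family of positive density.
Finally, a finitely generated group is constructed which is not Liouville, although the random walks induced on all its conjugacy classes are.
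This answers a question of Gournay.}
\end{center}

\section{Introduction}

Let $\mu$ be a probability measure on a countable group $\Gm$.
Throughout, $\mu$ is {\bfseries non-degenerate}, that is, its support generates $\Gm$ as a semigroup.
The random walk is $X_n = W_1\cdots W_n$, where the $W_k$ are independent with law $\mu$.
A function $f$ is harmonic if $f(x) = \sum_g \mu(g) f(xg)$ for all $x$, and $\Gm$ is {\bfseries $\mu$-Liouville} if all bounded harmonic functions are constant.
The lamplighter group over $\zz^3$ shows that this property can be lost in an extension (Kaimanovich \& Vershik \cite{KV}).
What happens in an extension is decided by the {\bfseries kernel} of the action on the Poisson boundary,
\[
K_\mu := \{ s\in\Gm \mid f(sx) = f(x) \text{ for all } x \in \Gm \text{ and all bounded harmonic } f\}.
\]
This is a normal subgroup. Given $N \lhd \Gm$, the group $\Gm$ is Liouville exactly when $N\subset K_\mu$ and $\Gm/N$ is Liouville.

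By the work of Jaworski \cite{Jaw}, $K_\mu$ contains the FC-hypercentre, and Erschler \& Kaimanovich \cite{EK} showed that equality holds for some $\mu$.
Gournay \cite[Theorems 2 and 4.7]{Go} proved that $s \in K_\mu$ as soon as the centraliser of $s$ is {\bfseries recurrent}, meaning that the walk almost surely visits it infinitely often.
Iterating this in quotients, he obtained the hyperrecurrent subgroup $\widehat R_\mu\subset K_\mu$.
The criterion needs no assumption on the tails of $\mu$, and it only involves the action by conjugation.
It is not necessary: there are polycyclic groups with $\widehat R_\mu=\{e\}$ and $K_\mu = \Gm$ \cite[Remark 5.6]{Go}.

The first result is the optimal criterion of this kind.
Fix $s\in \Gm$. Without changing the harmonic functions, the walk can be written as $s^{\eps_0}Y_1s^{\eps_1}Y_2\cdots$, where the $\eps_k \in\{0,1\}$ are independent coins, equal to $1$ with a small probability $p$ (Lemma \ref{lemfac}).
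With $U_k := Y_1\cdots Y_k$, the {\bfseries switching entropy} of $s$ is the Shannon entropy rate
\[
\eta_p(s) := \lim_{n\to\infty} \frac1n\, H\Big( \prod_{k=0}^{n-1} (U_k s U_k^{-1})^{\eps_k} \;\Big|\; U_1,U_2,\ldots\Big).
\]
Let $E_\mu$ be the set of all $s$ such that $\eta_p(s)=0$ for every small enough $p$.

\begin{teoi}\label{teomain}
Let $\mu$ be a non-degenerate probability measure on a countable group $\Gm$. Then $E_\mu$ is a normal subgroup and $\widehat R_\mu\subset E_\mu\subset K_\mu$. Moreover:
\begin{itemize}
\item[(a)] If $\mu$ has finite entropy, then $E_\mu = K_\mu$.
\item[(b)] Let $\mu$ be arbitrary and $s\in N\lhd\Gm$. Then $s\in E_\mu$ if and only if $s\in K_{\mu'}$ for every non-degenerate measure $\mu'$, on a countable group $\Gm'\rhd N$, which has the same image as $\mu$ in $\Aut(N)$.
\end{itemize}
\end{teoi}

This is the combination of Theorem \ref{teoker} and Proposition \ref{prophyp}.
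Part (b) says that every sufficient condition for $s\in K_\mu$ which only involves the action by conjugation implies $s\in E_\mu$.
Both inclusions can be strict (Example \ref{exastrict}), so that, at infinite entropy, $K_\mu$ itself is not determined by this action. No description of $K_\mu$ is claimed in that case.

The switching entropy is a variant of the $\Delta$-restriction entropy of Erschler \& Frisch \cite{EF}, with $\Delta=\{e,s\}$, which they use to prove that boundaries are non-trivial.
Their comparison criterion \cite[Theorem A]{EF} shows that, for an Abelian normal subgroup $N$ and measures of finite entropy, $N\cap K_\mu$ is the same in any two extensions with the same action and the same projected walk.
Theorem \ref{teomain} extends this to all normal subgroups (Corollary \ref{corcomp}).

In an Abelian normal subgroup, the criterion becomes a combinatorial one.
A finite family in an Abelian group is {\bfseries dissociated} if its subset sums are pairwise distinct.

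\begin{teoi}\label{teomainab}
Let $\mu$ be a non-degenerate probability measure on a countable group $\Gm$, and let $s$ belong to an Abelian normal subgroup.
Let $D_n$ be the largest size of a dissociated subfamily of $(X_ksX_k^{-1})_{0\le k<n}$.
Then $s\in E_\mu$ if and only if $\ee D_n = o(n)$.
In particular this condition implies $s\in K_\mu$, and it is equivalent to $s \in K_\mu$ if $\mu$ has finite entropy.
\end{teoi}

This is proved in Section \ref{s-ab}.
By comparison, the centraliser of $s$ is recurrent exactly when the \emph{number} of distinct conjugates in this family is $o(n)$.
Dissociated families were used by Erschler, Frisch \& Rychnovsky \cite{EFR}, under the name of cube independence, as a sufficient condition for a non-trivial boundary.

One may also try to weaken recurrence by asking only that the induced walks be Liouville.
Following \cite[Remark 5.8]{Go}, $\Gm$ is {\bfseries inner $\mu$-Liouville} if none of the random walks $(X_n^{-1}gX_n)_n$ on its conjugacy classes has a non-constant bounded harmonic function.
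Equivalently, a bounded harmonic function on $\Gm$ which is left-invariant under the centraliser of some element is constant.
Gournay \cite[Question 5.9]{Go} asked whether this implies the Liouville property when $\mu$ is symmetric and finitely supported. It does not.

\begin{teoi}\label{teomaininner}
There is a finitely generated (locally finite)-by-Abelian group $\Gm$ with the following property.
For every symmetric probability measure $\mu$ with finite second moment whose support generates $\Gm$, the group $\Gm$ is inner $\mu$-Liouville but not $\mu$-Liouville.
\end{teoi}

The group is constructed in Section \ref{s-inner}.
It has lamps on the points, lines and planes of a cube $\Om^3$, and the lamp at a point is the commutator of the lamps of a plane and of a line.
The walk is transient on points, so $\Gm$ is not Liouville by Theorem \ref{teomainab}.
It is recurrent on lines and planes, and $\Om$ is chosen so that every element fixes very long stretches of it.
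A relative form of Gournay's criterion (Lemma \ref{lemrel}) then propagates invariance from the lamps which commute with a given element to all the lamps.

\section{Switching entropy}\label{s-ent}

Let $\hat\mu := \sum_{k\ge0}2^{-k-1}\mu^k$, where powers are convolution powers.
This measure has full support.
It has the same bounded harmonic functions as $\mu$, because $\hat\mu=\frac12\delta_e+\frac12\mu*\hat\mu$.
The walk driven by $\hat\mu$ is $(X_{T_n})_n$, where $T_0=0$ and the increments of $(T_n)$ are independent of each other and of $(X_n)$, with $\pp(T_1=k)=2^{-k-1}$.
As $\ee T_1=1$, one has $H(\hat\mu)\le H(T_1)+H(\mu)$.

\begin{lem}\label{lemfac}
Let $s\in\Gm$ and $\kappa_p:=(1-p)\delta_e+p\delta_s$.
For all small enough $p>0$, $\rho_p:=\kappa_p^{-1}*\hat\mu$ is a probability measure with full support.
\end{lem}
\begin{proof}
Choose $m\ge1$ with $\mu^m(s)>0$ and let $c:=2^{-m}\mu^m(s)$.
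Then $\hat\mu\ge 2^{-m}\mu^m*\hat\mu\ge c\,\delta_s*\hat\mu$.
If $q:=p/(1-p)<c$, the Neumann series gives
\[
\rho_p=\frac1{1-p}\sum_{j\ge0}q^{2j}\delta_{s^{2j}}*(\hat\mu-q\,\delta_s*\hat\mu)\ \ge\ (1-q/c)\,\hat\mu .
\]
The total mass is $1$, since $\kappa_p*\rho_p=\hat\mu$.
\end{proof}

Fix such a $p$.
Let $\eps_0,\eps_1,\ldots$ and $Y=(Y_1,Y_2,\ldots)$ be independent, where $\eps_k$ is Bernoulli with parameter $p$ and $Y_k$ has law $\rho_p$.
The walk driven by $\hat\mu$ has increments $\hat W_k=s^{\eps_{k-1}}Y_k$, and its position is
\[
\hat X_n=\Pi_nU_n,\qquad\text{where } U_k:=Y_1\cdots Y_k \text{ and } \Pi_n:=\prod_{k=0}^{n-1}(U_ksU_k^{-1})^{\eps_k}.
\]
Write $I$ for mutual information and let $e_n:=H(\Pi_n\mid Y)=H(\hat X_n\mid Y)$.
As $H(\hat X_n\mid Y,\eps_0)=e_{n-1}$, one has $e_n-e_{n-1}=I(\eps_0;\hat X_n\mid Y)$.
Given $Y$, the sequence $\eps_0,\hat X_1,\hat X_2,\ldots$ is a Markov chain, so this quantity is non-increasing in $n$.
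This justifies the following definition.

\begin{dfn}
The {\bfseries switching entropy} of $s$ is
\[
\eta_p(s):=\lim_n e_n/n=\lim_n I(\eps_0;\hat X_n\mid Y).
\]
The set of elements $s$ such that $\eta_p(s)=0$ for all small enough $p$ is denoted by $E_\mu$.
\end{dfn}

If $s\in N\lhd\Gm$, then $\eta_p(s)$ only depends on the image of $\rho_p$ in $\Aut(N)$.
Since $\rho_p=\kappa_p^{-1}*\hat\mu$, it follows that
\begin{equation}\label{eqinv}
E_\mu\cap N \text{ only depends on $N$ and on the image of $\mu$ in } \Aut(N).
\end{equation}

\begin{prop}\label{propsuff}
If $\eta_p(s)=0$, then $s\in K_\mu$.
\end{prop}
\begin{proof}
Since $\eps_0$ is independent of $Y$,
\[
I(\eps_0;\hat X_n\mid Y_1)\le I(\eps_0;\hat X_n,Y_2,Y_3,\ldots\mid Y_1)=I(\eps_0;\hat X_n\mid Y)\to0 .
\]
Let $y\in\Gm$. The event $Y_1=y$ has positive probability.
On this event, $\hat X_n$ has law $\delta_y*\hat\mu^{n-1}$ if $\eps_0=0$, and $\delta_{sy}*\hat\mu^{n-1}$ if $\eps_0=1$.
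By Pinsker's inequality, the $\ell^1$-distance between these laws tends to $0$.
The integrals of a bounded harmonic function $f$ against them are $f(y)$ and $f(sy)$, so $f(sy)=f(y)$.
\end{proof}

Let $\T$ be the tail $\sigma$-algebra of $(\hat X_n)$.
Every bounded $\T$-measurable variable is almost surely of the form $\lim f(\hat X_n)$ with $f$ bounded and harmonic, see \cite[\S0.3]{KV}.
The measure $\mu$ will be called {\bfseries tame} if $H(\hat W_1\mid\T)<\infty$.
Measures of finite entropy are tame.
The next proof adapts the proof of the entropy criterion in \cite{KV}.

\begin{prop}\label{propnec}
If $\mu$ is tame and $s\in K_\mu$, then $\eta_p(s)=0$ for every $p$ as in Lemma \ref{lemfac}.
\end{prop}
\begin{proof}
Let $\bar X_n$ be the image of $\hat X_n$ in $\Gm/K_\mu$.
Bounded harmonic functions factor through this quotient, so the tail $\sigma$-algebra of $(\bar X_n)$ is also $\T$, modulo null sets.
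Let
\[
u_n:=H(\hat W_1\mid\hat X_n),\qquad \bar u_n:=H(\hat W_1\mid\bar X_n).
\]
These do not change if one also conditions on the later positions of the same walk.
Hence both sequences are bounded by $H(\hat W_1\mid\T)<\infty$.
Both converge to this number, by the reverse martingale theorem and Fatou's lemma.

Given $\hat W_1,\ldots,\hat W_{k-1}$, knowing $\hat X_n$ amounts to knowing $\hat W_k\cdots\hat W_n$, and similarly in the quotient.
The chain rule therefore gives
\[
H(\hat W_1,\ldots,\hat W_n\mid\hat X_n)=\sum_{k=1}^nu_k,\qquad
H(\hat W_1,\ldots,\hat W_n\mid\bar X_n)=\sum_{k=1}^n\bar u_k .
\]
The second quantity minus the first is $H(\hat X_n\mid\bar X_n)$, which is thus $o(n)$.
As $s\in K_\mu$, $\bar X_n$ is a function of $Y$.
So $e_n\le H(\hat X_n\mid\bar X_n)=o(n)$.
\end{proof}

Any measure can be made tame by recording its steps in a free group.

\begin{lem}\label{lemtame}
There are a countable group $Q$ and a tame non-degenerate measure $\mu^\sharp$ on $\Gm\times Q$ whose first marginal is $\mu$.
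\end{lem}
\begin{proof}
If $\mu$ has finite entropy, take $Q$ trivial.
Otherwise $\spt\mu$ is infinite. Let $Q$ be free on letters $t_g$, $g\in\spt\mu$, and put
\[
\mu^\sharp(g,e):=\mu(g)^2,\qquad \mu^\sharp(g,t_g^{\pm1}):=\tfrac12\mu(g)(1-\mu(g)).
\]
This measure is non-degenerate and its first marginal is $\mu$.
Its second marginal is a symmetric nearest-neighbour walk on $Q$, which is transient by Kesten's theorem \cite{Kes}.
So this walk converges to an infinite reduced word $\xi$, which is a tail variable for the walks driven by $\mu^\sharp$ and by $\widehat{\mu^\sharp}$.

Let $W_1=(g,t)$ be the first $\mu^\sharp$-step.
Then $\xi=t\xi'$, where $\xi'$ is independent of $W_1$ and has the same law as $\xi$.
Put $W^*:=W_1$ if $t=e$ or if $\xi'$ begins with $t^{-1}$, and let $W^*$ be a new symbol $*$ otherwise.
In the latter case the first letter of $\xi$ is $t$, which determines $W_1$.
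Hence $H(W_1\mid\xi)\le H(W^*)$.

Apart from $\pp(W^*=*)$, the probabilities of the values of $W^*$ are the numbers $\mu(g)^2$ and the products $\mu^\sharp(g,t)\,\pi(t^{-1})$, where $\pi$ is the law of the first letter of $\xi$.
Since $-ab\log(ab)\le a+b$ for $a,b\in[0,1]$, it follows that $H(W^*)<\infty$.
By the chain rule, $H(X_k\mid\xi)\le kH(W_1\mid\xi)$.
So $H(X_{T_1}\mid\xi)\le H(T_1)+H(W_1\mid\xi)<\infty$, and $\mu^\sharp$ is tame.
\end{proof}

\begin{teo}\label{teoker}
One has $E_\mu=\{s\in\Gm\mid(s,e)\in K_{\mu^\sharp}\}$.
In particular $E_\mu$ is a normal subgroup.
It is contained in $K_\mu$, and parts (a) and (b) of Theorem \ref{teomain} hold.
\end{teo}
\begin{proof}
By Propositions \ref{propsuff} and \ref{propnec}, $E_\mu\subset K_\mu$, with equality for tame measures. This gives (a).
It also gives the formula, since $s\in E_\mu$ if and only if $(s,e)\in E_{\mu^\sharp}$, by \eqref{eqinv}.
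If $s\in E_\mu$ and $\mu'$ is as in (b), then $s\in E_{\mu'}\subset K_{\mu'}$ by \eqref{eqinv}.
The converse in (b) follows from the formula, by taking $\mu'=\mu^\sharp$.
\end{proof}

\begin{cor}\label{corcomp}
Let $N$ be normal in both $\Gm$ and $\Gm'$, and let $\mu$ and $\mu'$ be non-degenerate measures on these groups with the same image in $\Aut(N)$.
If $\mu$ has finite entropy, then $N\cap K_\mu\subset N\cap K_{\mu'}$.
Equality holds if $\mu'$ also has finite entropy.
\end{cor}
\begin{proof}
By Theorem \ref{teoker} and \eqref{eqinv}, $N\cap K_\mu=N\cap E_\mu=N\cap E_{\mu'}\subset K_{\mu'}$.
\end{proof}

\section{Extensions and recurrent cosets}\label{s-rec}

For $\Sigma=\{e\}$ and $r=d$, the following lemma is the criterion of \cite[Theorem 2]{Go}.
Its proof starts with the same martingale estimate as \cite[Lemma 4.1]{Go}.

\begin{lem}\label{lemrel}
Let $f$ be a bounded harmonic function which is left-invariant under a subgroup $\Sigma$, and let $r,d\in\Gm$.
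Assume that, almost surely, $X_krX_k^{-1}\in\Sigma d$ for infinitely many $k$.
Then $f$ is left-invariant under $d$.
\end{lem}
\begin{proof}
Choose $m\ge1$ with $\mu^m(r)>0$. As $f(X_k)$ is a bounded martingale,
\[
\mu^m(r)\sum_k\ee\big(f(X_kr)-f(X_k)\big)^2\le\sum_k\big(\ee f(X_{k+m})^2-\ee f(X_k)^2\big)\le m\|f\|_\infty^2 .
\]
So $f(X_kr)-f(X_k)\to0$ almost surely.
The function $w(x):=f(dx)-f(x)$ is bounded and harmonic.
At the times given by the assumption, $f(X_kr)=f(dX_k)$.
The bounded martingale $w(X_k)$ thus tends to $0$ along a subsequence, so that its limit is $0$ and it vanishes identically.
By non-degeneracy, $w=0$.
\end{proof}

The subgroup $\widehat R_\mu$ of \cite[Definition 4.6]{Go} is the union of an increasing transfinite series $(R^\lambda)$.
Here $R^0=\{e\}$, unions are taken at limit ordinals, and $R^{\lambda+1}/R^\lambda$ is generated by the elements of $\Gm/R^\lambda$ with a recurrent centraliser.
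(In \cite{Go} the walk is driven by the reflection of $\mu$; the recurrent subgroups are the same.)

\begin{prop}\label{prophyp}
$\widehat R_\mu\subset E_\mu$.
\end{prop}
\begin{proof}
By transfinite induction, it is enough to consider a normal subgroup $R\subset E_\mu$ and an element $s$ whose image $\bar s\in\Gm/R$ has a recurrent centraliser, and to show that $s\in E_\mu$.
By Theorem \ref{teoker}, bounded $\mu^\sharp$-harmonic functions factor through $(\Gm/R)\times Q$.
In that group the centraliser of $(\bar s,e)$ is $C(\bar s)\times Q$, which is recurrent.
Lemma \ref{lemrel} gives $(s,e)\in K_{\mu^\sharp}$, that is, $s\in E_\mu$.
\end{proof}

\section{Abelian normal subgroups}\label{s-ab}

The following bound is due to Bedert \cite{Bed}. A short proof is included.

\begin{lem}\label{lemsums}
Let $a_1,\ldots,a_n$ be elements of an Abelian group, and let $D$ be the largest size of a dissociated subfamily.
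Then there are at most $\binom nD\binom{n+D}D$ distinct subset sums.
\end{lem}
\begin{proof}
Order $\nn^n$ by the sum of the coordinates, and then lexicographically.
Call $m\in\nn^n$ reduced if it is the least vector with the given value $\sum m_ka_k$.
The order is compatible with addition, so a vector which is coordinatewise below a reduced vector is reduced.
Distinct reduced vectors have distinct values.
Hence the support of a reduced vector indexes a dissociated family, and has size at most $D$.
Every subset sum is the value of a reduced vector whose coordinates add up to at most $n$.
There are at most $\binom nD\binom{n+D}D$ such vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teomainab}]
Let $\hat D_n$ be the analogue of $D_n$ for the walk $\hat X_k=X_{T_k}$.
On one hand $\hat D_n\le D_{T_n+1}$, where $T_n$ is independent of $(X_k)$ and $\ee T_n=n$.
On the other hand, each integer $k \geq 0$ occurs in the sequence $(T_j)$ with probability at least $\frac12$.
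Applying this to the indices of a largest dissociated subfamily gives $\ee\hat D_{2n}\ge\frac12\ee D_n-n\,\pp(T_{2n}<n)$.
Hence $\ee D_n=o(n)$ if and only if $\ee\hat D_n=o(n)$.

Since $\Pi_k$ lies in the Abelian normal subgroup containing $s$, one has $U_ksU_k^{-1}=\hat X_ks\hat X_k^{-1}$.
So, given $Y$, $\Pi_n$ is a random subset sum of the family defining $\hat D_n$.
Together with the coins outside a dissociated subfamily, $\Pi_n$ determines the coins inside it.
This gives the first inequality in
\[
H(\eps_0)\,\ee\hat D_n\ \le\ e_n\ \le\ 2\,\ee\hat D_n\,\log\frac{6n}{\ee\hat D_n}.
\]
The second one follows from Lemma \ref{lemsums}, the bound $\binom nD\binom{n+D}D\le(6n/D)^{2D}$ and Jensen's inequality.
Thus, for every $p$, $\eta_p(s)=0$ if and only if $\ee\hat D_n=o(n)$.
The last sentence of the theorem follows from Theorem \ref{teoker}.
\end{proof}

For a set $Z$, let $\ff^{(Z)}$ be the group of finitely supported functions $Z\to\zz/2\zz$, with basis $(\delta_z)_{z\in Z}$.

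\begin{exa}[Permutation modules]\label{exaperm}
Assume that $\ff^{(Z)}\lhd\Gm$, that conjugation permutes the basis transitively, and that the induced walk on $Z$ is transient.
For $s=\delta_z$, $D_n$ is the number of distinct points among $X_kz$, $k<n$.
Counting last visits gives $\ee D_n\ge n\,\pp(X_kz\ne z\text{ for all }k\ge1)$, and this probability is positive.
So $\delta_z\notin E_\mu$, and $\Gm$ is not $\mu$-Liouville if $\mu$ has finite entropy.
For wreath products, compare Bartholdi \& Erschler \cite{BE}.
\end{exa}

\begin{exa}[Both inclusions can be strict]\label{exastrict}
Let $\zz^d\lhd\Gm$, and assume that the matrix by which $X_n$ acts on $\zz^d$ almost surely has norm $\exp(o(n))$.
The subset sums then lie in a box of size $\exp(o(n))$, so that $D_n=o(n)$ and $\zz^d\subset E_\mu$, with no further condition on $\mu$.
This applies to symmetric finitely supported measures on the polycyclic groups of \cite[Remark 5.6]{Go}, for which $\widehat R_\mu$ is trivial.

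On the other hand, the amenable group $\Gm=\zz/2\zz\wr\zz^3$ carries a non-degenerate measure with $K_\mu=\Gm$ (see \cite{KV} and Rosenblatt \cite{Ros}).
Its projection to $\zz^3$ is transient, so $E_\mu\ne\Gm$ by Example \ref{exaperm}.
\end{exa}

\section{An inner Liouville group which is not Liouville}\label{s-inner}

A measure on a finitely generated group will be called {\bfseries admissible} if it is symmetric, has finite second moment, and its support generates the group.
Such measures have finite entropy, and their images in quotients are admissible.
Two standard facts will be used.
First, for a transitive action, the walk induced by an admissible measure is recurrent if and only if the Schreier graph is recurrent, for one or any finite generating set \cite[Lemma 4.8]{Go}.
Second, graphs of at most quadratic growth and subgraphs of recurrent graphs are recurrent (Woess \cite[\S2 and Lemma 3.12]{Woe}).

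\medskip
\emph{The set $\Om$.}
The first step is to construct a set $\Om$ with an action of $\zz^2=\langle x_1,x_2\rangle$ and an involution $\theta$.
It is a chain of finite blocks.

A {\bfseries block} depends on an isomorphism $(\chi,\psi):\zz^2\to\zz^2$, an even integer $m\ge2$ and an integer $L\ge m$.
Let $J:=\ff^{(\zz/m\zz)}$ and let $S$ be the shift on $J$, given by $S\delta_i=\delta_{i+1}$.
The block is the disjoint union of a cycle $C:=\zz/2L\zz$ and of two copies $B^-$ and $B^+$ of $\zz/m\zz\times(J\setminus\{0\})$.
An element $t\in\zz^2$ acts by
\[
t\cdot n=n+\chi(t)\ \text{ on } C,\qquad t\cdot(n,u)=(n+\chi(t),S^{\psi(t)}u)\ \text{ on } B^\pm .
\]
The {\bfseries junction} $J^-$ consists of the points $(0,u)\in B^-$ and of the point $0\in C$.
It is identified with $J$ by sending $(0,u)$ to $u$ and the point of $C$ to $0$.
The junction $J^+$ is defined in the same way from $B^+$ and the point $L\in C$.
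On each junction, $\theta$ acts as the translation by $\delta_0$.
The {\bfseries ports} of the block are the points $q^\pm:=(m/2,\delta_0)\in B^\pm$.

The subgroup $\ker\chi$ preserves each junction, and the conjugates of $\theta$ by its elements generate all the translations of $J$.
Every $\zz^2$-orbit in the block meets a junction, and $C$ meets both.
So $\zz^2$ and $\theta$ together act transitively on the block.

Let $g_1,g_2,\ldots$ be a sequence of words in five letters $x_1,x_2,\theta,\sigma_1,\sigma_2$ and their inverses, in which every word occurs infinitely often.
The parameters of the $j$-th block are chosen as follows:
\begin{itemize}
\item $\chi_j$ vanishes on the vector formed by the exponent sums of $x_1$ and $x_2$ in $g_j$;
\item $|\chi_j(t)|<m_j/2$ and $|\psi_j(t)|<m_j/2$ whenever $\|t\|_1\le j$;
\item $L_j\ge m_j$ will be fixed in Proposition \ref{propL}.
\end{itemize}
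Let $\Om$ be the disjoint union of the blocks.
Outside the junctions, let $\theta$ exchange $q_j^+$ and $q_{j+1}^-$ for every $j\ge1$ and fix all other points.
Let $o:=q_1^-$, let $\sigma_i$ be the transposition of $o$ and $x_io$, and let
\[
G:=\langle x_1,x_2,\theta,\sigma_1,\sigma_2\rangle<\operatorname{Sym}(\Om).
\]
This group is transitive.
As $\theta o=o$, the pairs $\{go,gx_io\}$ with $g\in\langle\zz^2,\theta\rangle$ form a connected graph on $\Om$.
Hence $G$ contains the group $\FSym(\Om)$ of finitary permutations.

\begin{lem}\label{lemcomm}
In $G/\FSym(\Om)$, the conjugates of $\theta$ by the elements of $\zz^2$ commute with each other.
\end{lem}
\begin{proof}
The support of $\theta$ is partitioned into finite invariant sets, namely the junctions and the pairs $\{q_j^+,q_{j+1}^-\}$.
Fix $t\in\zz^2\setminus\{0\}$.
Let $\theta'$ agree with $\theta$ on those sets which lie in blocks of index $j\ge\|t\|_1$, and be trivial elsewhere.
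Then $\theta$ and $\theta'$ differ by a finitary permutation.

Consider such a block.
By the choice of $m_j$, the points $tq_j^\pm$ are outside $\spt\theta$, and so are the sets $tJ_j^\pm$ if $\chi_j(t)\ne0$.
If $\chi_j(t)=0$, then $t$ preserves $J_j^\pm$, and both $\theta'$ and $t\theta't^{-1}$ act on $J_j^\pm$ by translations.
Outside these last junctions, the supports of $\theta'$ and $t\theta't^{-1}$ are disjoint.
So the two permutations commute.
\end{proof}

Let $\Om_j$ consist of the first $j-1$ blocks, of $B_j^-$, and of a copy of $\zz$ which replaces the cycle $C_j$.
The five generators act on $\Om_j$ by the same rules, the only junction of index $j$ being $J_j^-$.
This set does not depend on $L_j,L_{j+1},\ldots$, and it has three properties.
\begin{itemize}
\item[(i)] Its Schreier graph has linear growth.
\item[(ii)] The word $g_j$ moves only finitely many points of $\Om_j$. Indeed, far out on $\zz$, the generators $\theta,\sigma_1,\sigma_2$ act trivially and $\zz^2$ acts through $\chi_j$.
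\item[(iii)] Given $R$, if $L_j$ is large enough, then the balls of radius $R$ about $o$ in the labelled Schreier graphs of $\Om$ and $\Om_j$ coincide, whatever $L_{j+1},L_{j+2},\ldots$ are.
\end{itemize}

\medskip
\emph{The group $\Gm$.}
Let $Z:=\Om^3$ and $\mathbf o:=(o,o,o)$.
A {\bfseries plane} of type $i\in\{1,2,3\}$ is a set $\{z\mid z_i=y\}$.
A {\bfseries line} of type $i$ is obtained by fixing the two coordinates other than the $i$-th.
If $\ell$ is such a line, let $\ell(y)$ be its point with $i$-th coordinate $y$.
Let $V$, $V'$ and $A$ be the groups of finitely supported $\ff$-valued functions on the planes, the lines and the points of $Z$, respectively.
Define a bilinear map $\beta:V\times V'\to A$ by
\[
\beta(\delta_P,\delta_\ell):=\begin{cases}\delta_z&\text{if $P$ and $\ell$ have the same type, where } P\cap\ell=\{z\},\\ 0&\text{otherwise.}\end{cases}
\]
Let $M$ be the set $V\times V'\times A$ with the product
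\[
(v,v',a)(w,w',b):=(v+w,\ v'+w',\ a+b+\beta(v,w')).
\]
This is a locally finite group in which $A$ is central, and $A$ is generated by the commutators of $V$ and $V'$.
The group $G^3$ acts on $M$ by automorphisms. Put
\[
\Gm:=M\rtimes G^3 .
\]
Let $P_i$ and $\ell_i$ be the plane and the line of type $i$ through $\mathbf o$.
Then $\Gm$ is generated by the elements $b_i:=\delta_{P_i}$ and $r_i:=\delta_{\ell_i}$ and the fifteen generators of $G^3$.
By Lemma \ref{lemcomm}, $\Gm$ is (locally finite)-by-Abelian.

For $x=(v,v',a)\gamma\in\Gm$, with $\gamma\in G^3$, let $z(x):=\gamma\mathbf o$.
Let $v_i(x)\in\ff^{(\Om)}$ be the function whose value at $y$ is the value of $v$ on the plane $\{z_i=y\}$.
If $\ell$ is the line of type $i$ through $z(x)$, the product rule gives
\begin{equation}\label{eqconj}
xr_ix^{-1}=\Big(0,\ \delta_\ell,\ \sum_{y\in\Om}v_i(x)(y)\,\delta_{\ell(y)}\Big).
\end{equation}

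The same construction applied to $\Om_j$ gives a group $\Gm_j$.
Both $\Gm$ and $\Gm_j$ are quotients of the free group $\Phi$ on the 21 generators, so $z$ and $v_i$ can be evaluated on words.
For $w\in\Phi$, $v_i(w)$ is the sum of the $\delta_{z(w')_i}$ over the prefixes $w'$ of $w$ which are followed by $b_i^{\pm1}$.
So, if $|w|\le R$, then $z(w)$ and $v_i(w)$ are determined by the ball of radius $R$ about $o$, and $v_i(w)$ is supported in this ball.

\begin{lem}\label{lemapprox}
Let $\nu$ be an admissible measure on $\Phi$ which charges every word of length at most $1$, and evaluate its random walk in $\Gm_j$.
Let $\ell$ be a line of type $i$, let $F\subset\Om_j$ be finite and let $u:F\to\ff$.
Almost surely, there are infinitely many $k$ with $z(X_k)\in\ell$ and $v_i(X_k)|_F=u$.
\end{lem}
\begin{proof}
One has $z(X_k)\in\ell$ if and only if $X_k^{-1}\ell=\ell_i$.
The chain $(X_k^{-1}\ell)_k$ is the walk induced on the lines of type $i$, which is recurrent by (i).
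So $z(X_k)$ visits $\ell$ infinitely often.
In the same way it visits every plane infinitely often.

Write $\nu=\alpha\,\frac12(\delta_e+\delta_{b_i})+(1-\alpha)\nu'$, with $0<\alpha<1$ and $\nu'$ a probability measure.
Each step is then, with probability $\alpha$, a \emph{switch}, in which a fair coin chooses between $e$ and $b_i$.
Condition on the switch times and on all the other steps.
This determines the sequence $z(X_k)$.
It also determines $v_i(X_k)$ up to the contribution of the coins, a switch made at the position $z$ adding $0$ or $\delta_{z_i}$.

By the conditional Borel--Cantelli lemma, for each $y\in F$ there are almost surely infinitely many switches at positions with $z_i=y$.
So one can choose times $k_1<k_2<\cdots$, determined by the conditioning, such that $z(X_{k_n})\in\ell$ and such that every $y\in F$ has a switch between $k_n$ and $k_{n+1}$.
The vectors $v_i(X_{k_n})|_F$, $n\ge2$, are then conditionally independent and uniform.
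Infinitely many of them are equal to $u$.
\end{proof}

\begin{prop}\label{propL}
The lengths $L_j$ can be chosen so that the following holds.
Let $\mu$ be an admissible measure on $\Gm$ with full support, let $h\in G$ and $u\in\ff^{(\Om)}$, and let $\ell$ be a line of type $i$.
Almost surely, there are infinitely many $k$ such that
\[
z(X_k)\in\ell\qquad\text{and}\qquad v_i(X_k)=u\ \text{ on }\spt h .
\]
\end{prop}
\begin{proof}
Let $\mathcal M_j$ be the set of symmetric probability measures on $\Phi$ which have second moment at most $j$ and give mass at least $1/j$ to each word of length at most $1$.
It is compact in $\ell^1(\Phi)$.

Assume that $L_1,\ldots,L_{j-1}$ have been chosen.
By (ii), there is a finite set $F_j\subset\Om_j$ which contains the first $j-1$ blocks and the support of $g_j$.
Let $\mathcal A_j(n)$ be the following event, for the walk on $\Phi$ evaluated in $\Gm_j$:
for every $i$, every line $\ell$ of type $i$ whose two fixed coordinates lie in $F_j$, and every $u:F_j\to\ff$, there is $k\in[j,n]$ with $z(X_k)\in\ell$ and $v_i(X_k)|_{F_j}=u$.
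Its probability is a continuous function of $\nu\in\mathcal M_j$.
By Lemma \ref{lemapprox}, it increases to $1$ as $n\to\infty$.
By Dini's theorem, there is $n_j$ such that $\mathcal A_j(n_j)$ has probability at least $1-2^{-j}$ for all $\nu\in\mathcal M_j$.

Let $R_j:=j2^jn_j$.
By Markov's inequality, for $\nu\in\mathcal M_j$, the event
\[
\mathcal B_j:=\{|X_k|\le R_j\text{ for all }k\le n_j\}
\]
also has probability at least $1-2^{-j}$.
Using (iii), choose $L_j$ so that $\Om$ and $\Om_j$ coincide on a ball about $o$ which contains $F_j$ and has radius at least $R_j+|g_j|$.

Now let $\mu,h,u,\ell$ be as in the statement.
The measure $\mu$ is the image of a measure $\nu$ on $\Phi$ which belongs to $\mathcal M_j$ for all large $j$.
To see this, subtract from $\mu$ a small multiple of the image of the uniform measure on the words of length at most $1$, and spread the remaining mass of each element evenly over its shortest representatives.
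By the Borel--Cantelli lemma, almost surely $\mathcal A_j(n_j)$ and $\mathcal B_j$ hold for all large $j$.

Among these $j$, infinitely many are such that $g_j$ represents $h$ and $F_j$ contains $\spt u$ and the fixed coordinates of $\ell$.
For such a $j$, there is $k\in[j,n_j]$ with $z(X_k)\in\ell$ and $v_i(X_k)=u$ on $F_j$.
By $\mathcal B_j$, this is true in $\Gm$ as well as in $\Gm_j$, and $v_i(X_k)$ is supported in the ball of radius $R_j$.
A point of this ball which is moved by $h$ in $\Om$ is moved by $g_j$ in $\Om_j$, so it lies in $F_j$.
Hence $v_i(X_k)$ and $u$ both vanish on $\spt h\setminus F_j$, and they agree on $\spt h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teomaininner}]
Choose the $L_j$ as in Proposition \ref{propL} and let $\mu$ be admissible on $\Gm$.
The measure $\hat\mu$ is also admissible and has the same bounded harmonic functions, so one may assume that $\mu$ has full support.

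\emph{The group $\Gm$ is not Liouville.}
The Schreier graph of $\Om$ is infinite, connected and locally finite, so it contains a ray.
The Schreier graph of $Z$ therefore contains $\nn^3$, and is transient.
Example \ref{exaperm} applies to $A=\ff^{(Z)}$.

\emph{The group $\Gm/A$ is Liouville.}
By Proposition \ref{propL}, the stabiliser of $\ell_1$ is recurrent.
So the Schreier graph of the action of $G^2$ on $\Om^2$ is recurrent.
The same then holds for the orbits of any finitely generated subgroup of $G^2$, whose Schreier graphs are subgraphs of it for a suitable generating set.
In particular, the actions of $G$ on $\Om$ and on the ordered pairs of distinct points of $\Om$ are recurrent.
It follows that these elements have recurrent centralisers:
\begin{itemize}
\item in $\Gm/A=(V\oplus V')\rtimes G^3$, the elements $\delta_P$ and $\delta_\ell$, whose conjugacy classes are copies of $\Om$ and $\Om^2$;
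\item in $G^3$, the transpositions of each factor;
\item in $(G/\FSym(\Om))^3$, the conjugates of $\theta$ in each factor, since by Lemma \ref{lemcomm} their class is a quotient of $\zz^2$ on which they act trivially.
\end{itemize}
Each group in this list is the quotient of the previous one by the subgroup generated by the listed elements, and the last such quotient is Abelian.
Four applications of Lemma \ref{lemrel} show that $\Gm/A$ is Liouville.

\emph{The group $\Gm$ is inner Liouville.}
Let $g\in\Gm$ have image $(h_1,h_2,h_3)$ in $G^3$, and let $O_i:=\Om\setminus\spt h_i$.
Let $f$ be a bounded harmonic function which is left-invariant under the centraliser of $g$.
Let $\Sigma$ be the group of all elements under which $f$ is left-invariant, and put $Z_f:=\{z\in Z\mid\delta_z\in\Sigma\}$.
As $A$ is central in $M$, the element $\delta_z$ commutes with $g$ when $z\in O_1\times O_2\times O_3$.
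So $Z_f$ contains this product.

The key point is that a line $\ell$ of type $i$ is contained in $Z_f$ as soon as $\ell(y)\in Z_f$ for all $y\in O_i$.
Indeed, for $u\in\ff^{(\Om)}$, let
\[
d_u:=\Big(0,\ \delta_\ell,\ \sum_yu(y)\,\delta_{\ell(y)}\Big).
\]
Apply Proposition \ref{propL} with $h=h_i$.
At the times it provides, $v_i(X_k)-u$ is supported in $O_i$, so that $X_kr_iX_k^{-1}\in\Sigma d_u$ by \eqref{eqconj}.
By Lemma \ref{lemrel}, $d_u\in\Sigma$ for every $u$.
Hence $\delta_{\ell(y)}=d_0^{-1}d_{\delta_y}\in\Sigma$ for every $y\in\Om$.

Using lines of types $1$, $2$ and $3$ in turn, one finds that $Z_f$ contains $\Om\times O_2\times O_3$, then $\Om^2\times O_3$, and finally $\Om^3$.
So $f$ is invariant under $A$.
It therefore factors through the Liouville group $\Gm/A$, and is constant.
\end{proof}

\begin{rmk}
The answer to \cite[Question 5.9]{Go} becomes positive if the conjugacy classes are required to have sublinear entropy.
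Let $\mu$ have finite entropy, and assume that $H(X_n^{-1}sX_n)=o(n)$ for all $s$ in a finite generating set.
These conjugates determine $X_n$ modulo the centre.
So the quotient by the centre is Liouville, by the entropy criterion \cite{KV}, and then so is the group, by Lemma \ref{lemrel}.
\end{rmk}

The group of Theorem \ref{teomaininner} is amenable, so the following is not settled by the above construction.

\begin{ques}
Let $\mu$ be a symmetric finitely supported measure whose support generates $\Gm$.
If $\Gm$ is inner $\mu$-Liouville, must $\Gm$ be amenable?
\end{ques}

\end{document}
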